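\documentclass[a4paper]{amsart}
\usepackage{fullpage}
\usepackage{mathtools,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}
\setenumerate{label={\upshape(\arabic*)},nosep}
\setitemize{nosep}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fct}[thm]{Fact}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\rk}{rk}
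\DeclareMathOperator{\coh}{\mathsf{coh}}
\DeclareMathOperator{\catmod}{\mathsf{mod}}
\DeclareMath{\refl}{\mathsf{ref}}
\DeclareMathOperator{\cm}{\mathsf{cm}}
\DeclareMathOperator{\add}{\mathsf{add}}
\newcommand{\syz}{\mathsf{syz}}
\newcommand{\catA}{\mathcal{A}}
\newcommand{\catD}{\mathcal{D}}
\newcommand{\catE}{\mathcal{E}}
\newcommand{\catF}{\mathcal{F}}
\newcommand{\catP}{\mathcal{P}}
\newcommand{\catS}{\mathcal{S}}
\newcommand{\catX}{\mathcal{X}}
\newcommand{\shC}{\mathscr{C}}
\newcommand{\shG}{\mathscr{G}}
\newcommand{\shH}{\mathscr{H}}
\newcommand{\shI}{\mathscr{I}}
\newcommand{\shK}{\mathscr{K}}
\newcommand{\shL}{\mathscr{L}}
\newcommand{\shN}{\mathscr{N}}
\newcommand{\shO}{\mathscr{O}}
\newcommand{\shP}{\mathscr{P}}
\newcommand{\shQ}{\mathscr{Q}}
\newcommand{\shZ}{\mathscr{Z}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\eps}{\varepsilon}

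\begin{document}

\title{Classifying torsionfree classes and Serre subcategories of the category of reflexive sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify subcategories of the exact category of reflexive sheaves on a quasi-projective variety of arbitrary dimension, with rational singularities in characteristic zero or $F$-rational singularities in positive characteristic. The nonzero torsionfree classes closed under tensoring with line bundles correspond to arbitrary sets of points of codimension at least three, and there is no nontrivial Serre subcategory. The main step is a local statement: over such a surface singularity, every nonzero reflexive module has an iterated self-extension that contains the ring with reflexive quotient.

In dimension two, no assumption on the singularities is needed. Over a Cohen--Macaulay Nagata ring of dimension at most two, the torsionfree classes, torsion classes and Serre subcategories of the category of maximal Cohen--Macaulay modules coincide, and they correspond to the sets of minimal primes.
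\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many subcategories of a category of modules or sheaves can be described by subsets of the underlying space. The terminology used below is collected in \S\ref{ss:subcat}. Gabriel \cite{Gab} described the Serre subcategories of the category $\coh X$ of coherent sheaves on a noetherian scheme by supports. For a commutative noetherian ring $R$, Takahashi \cite{Tak} described the torsionfree classes of $\catmod R$ by associated primes, and Stanley and Wang \cite{SW} showed that its torsion classes are Serre subcategories. Saito \cite{Sai} proved both theorems on divisorial schemes for subcategories closed under tensoring with line bundles; see \cite{Sai2} for a monoidal version.

The same questions can be asked in an exact category, and they have been answered when that category is a torsionfree class of $\catmod R$. Its Serre subcategories are classified in \cite{Sai}, and its torsion pairs by Kosaka, Takahashi and Tanigawa \cite{KTT}. Kobayashi and Saito \cite{KS1} identified the torsionfree classes of torsionfree classes with the subcategories closed under kernels and extensions, and classified these by depth functions over $(S_2)$-excellent rings \cite{KS2}. The next categories to consider are those defined by depth two: reflexive sheaves, and maximal Cohen--Macaulay modules in dimension two. They are not torsionfree classes, and the methods above do not apply directly, because the image of a morphism of reflexive sheaves need not be reflexive.

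Our first goal is to solve the problem for the category $\refl X$ of reflexive sheaves on a variety with rational singularities. Let $X^{>n}$ be the set of points $x$ with $\dim\shO_{X,x}>n$. For $\shK\in\refl X$, put
\[
\Ass^2\shK:=\{x\in X^{>2}\mid \depth\shK_x=2\}.
\]

\begin{thma}[cf.\ Theorem \ref{thm:torf} and Corollary \ref{cor:var}]\label{thma:torf}
Let $X$ be a quasi-projective variety over a field. Suppose that $X$ has rational singularities in characteristic zero, or is $F$-rational in positive characteristic. Then
\[
\catF\mapsto\bigcup_{\shK\in\catF}\Ass^2\shK
\quad\text{and}\quad
\Phi\mapsto\{\shK\in\refl X\mid\Ass^2\shK\subseteq\Phi\}
\]
are inverse bijections between the following sets:
\begin{itemize}
\item The nonzero torsionfree classes of $\refl X$ closed under tensoring with line bundles.
\item The subsets of $X^{>2}$.
\end{itemize}
\end{thma}

\begin{thma}[cf.\ Theorem \ref{thm:Serre} and Corollary \ref{cor:var}]\label{thma:Serre}
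For $X$ as in Theorem \ref{thma:torf}, the only Serre subcategories of $\refl X$ are $0$ and $\refl X$.
\end{thma}

The proofs use only Serre's condition $(S_3)$ and the hypothesis on the two-dimensional local rings of $X$. They also treat sheaves satisfying $(S_n)$, for any $n$, on schemes satisfying $(R_n)$ and $(S_{n+1})$. For $n=3$, regularity can no longer be weakened to rationality (Example \ref{ex:node}).

Over a ring, a torsionfree class of reflexive modules that contains the ring is a resolving subcategory. That case is close to the classification of dominant resolving subcategories by Dao and Takahashi \cite{DT} and Takahashi \cite{Tak2}. We handle it on schemes by a reduction to the theorem of Takahashi and Saito. The new point is that \emph{every} nonzero class in Theorem \ref{thma:torf} contains $\shO_X$. This rests on the following local result.

\begin{thma}[$=$ Theorem \ref{thm:local}]\label{thma:local}
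Let $(R,\mm)$ be a two-dimensional normal local ring which is a rational singularity containing $\mathbb Q$, or is $F$-rational. Every nonzero extension-closed subcategory of reflexive $R$-modules contains a module $N$ with a map $R\to N$ inducing an injection $H^2_\mm(R)\to H^2_\mm(N)$.
\end{thma}

The proof uses two known ideas. One is to study a local cohomology class through the extension of vector bundles it defines, as in Brenner's work on tight closure \cite{Bre}. The other is Danilov's observation \cite{Dan} that divisor classes on $R[[z]]$ are controlled by the first cohomology of a resolution of $R$.

Our second goal is to remove the hypothesis on the singularities in dimension two. Let $\cm R$ be the category of maximal Cohen--Macaulay $R$-modules.

\begin{thma}[$=$ Theorem \ref{thm:cm}]\label{thma:cm}
Let $R$ be a Cohen--Macaulay Nagata ring with $\dim R\le2$. The torsionfree classes, the torsion classes and the Serre subcategories of $\cm R$ are the same. They correspond bijectively to the subsets of $\Min R$.
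\end{thma}

For Serre subcategories in dimension one, this is due to Saito \cite[Theorem F]{Sai}, who does not need the Nagata condition. The statement fails in dimension three (Example \ref{ex:node}). We do not decide whether Theorems \ref{thma:torf} and \ref{thma:Serre} hold for all normal Cohen--Macaulay varieties of dimension at least three.

\medskip
\noindent{\bf Conventions.}
Rings are commutative and noetherian, and $\catmod R$ is the category of finitely generated $R$-modules. Subcategories are full, additive and closed under isomorphisms. We write $M^a$ for the direct sum of $a$ copies of $M$. The zero module has infinite depth. For a point $x$ of a noetherian scheme $X$, we put $\hgt x:=\dim\shO_{X,x}$. For a coherent sheaf $\shG$, we write $H^i_x(\shG)$ for the local cohomology of $\shG_x$ at the maximal ideal of $\shO_{X,x}$. Varieties are integral.

\section{Preliminaries}

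\subsection{Subcategories of exact categories}\label{ss:subcat}
We fix the closure properties studied in this paper.

\begin{dfn}
Let $\catX$ be a subcategory of an abelian category $\catA$, closed under extensions and direct summands. A \emph{conflation} is an exact sequence $0\to A\to B\to C\to0$ with all three terms in $\catX$. Let $\catF\subseteq\catX$ be an extension-closed subcategory.
\begin{enumerate}
\item $\catF$ is a \emph{torsionfree class} of $\catX$ if $B\in\catF$ implies $A\in\catF$ for every conflation.
\item $\catF$ is a \emph{torsion class} of $\catX$ if $B\in\catF$ implies $C\in\catF$ for every conflation.
\item $\catF$ is a \emph{Serre subcategory} of $\catX$ if it has both properties.
\end{enumerate}
\end{dfn}

Split conflations show that each of these is closed under direct summands. We call a subcategory of $\coh X$ \emph{twist-closed} if it is closed under tensoring with every line bundle on $X$.

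\subsection{Divisorial schemes}
A noetherian scheme is \emph{divisorial} if it has an ample family of line bundles. Affine schemes and quasi-projective schemes over a ring are examples. Every coherent sheaf on a divisorial scheme is a quotient of a finite direct sum of line bundles. We need two results of Saito. The second is due to Takahashi \cite{Tak} in the affine case.

\begin{fct}[{\cite[Lemma 3.7]{Sai}}]\label{fct:lift}
Let $X$ be a divisorial noetherian scheme, $\shK,\shG\in\coh X$, and $\phi\colon\shK_x\to\shG_x$ a homomorphism of stalks. There are a line bundle $\shL$, a morphism $\psi\colon\shK\to\shG\otimes\shL$ and an isomorphism $\mu\colon(\shG\otimes\shL)_x\to\shG_x$ with $\phi=\mu\psi_x$.
\end{fct}

\begin{fct}[{\cite[Theorem A]{Sai}}]\label{fct:torf}
Let $X$ be a divisorial noetherian scheme and $\catD$ a twist-closed torsionfree class of $\coh X$. A coherent sheaf $\shC$ lies in $\catD$ if and only if $\Ass\shC\subseteq\Ass\catD:=\bigcup_{\shG\in\catD}\Ass\shG$.
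\end{fct}

\subsection{Serre's conditions and singularities}
We now introduce the ambient categories and our hypothesis on $X$.

\begin{dfn}
Let $X$ be an integral noetherian scheme and $n\ge1$. Put
\[
\syz^nX:=\{\shK\in\coh X\mid\depth\shK_x\ge\min(n,\hgt x)\text{ for all }x\in X\}.
\]
For $\shK\in\syz^nX$, a subcategory $\catF\subseteq\syz^nX$ and a subset $\Phi\subseteq X^{>n}$, put
\begin{gather*}
\Ass^n\shK:=\{x\in X^{>n}\mid\depth\shK_x=n\},\qquad
\Ass^n\catF:=\bigcup_{\shK\in\catF}\Ass^n\shK,\\
\syz^n_\Phi X:=\{\shK\in\syz^nX\mid\Ass^n\shK\subseteq\Phi\}.
\end{gather*}
\end{dfn}

The category $\syz^nX$ consists of torsionfree sheaves, and it is closed under extensions, direct summands and twists. If $X$ is normal, then $\syz^2X=\refl X$ \cite[Proposition 1.4.1]{BH}. For $x\in X^{>n}$, the functor $H^n_x$ is left exact on conflations of $\syz^nX$. Hence $\syz^n_\Phi X$ is a twist-closed torsionfree class of $\syz^nX$.

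A two-dimensional normal local ring $R$ is a \emph{rational singularity} if there is a proper birational morphism $Y\to\Spec R$ with $Y$ regular and $H^1(Y,\shO_Y)=0$ \cite{Lip}. A local domain of characteristic $p>0$ is \emph{$F$-rational} if its parameter ideals are tightly closed. In dimension two, this means the following for every system of parameters $x,y$: if $c\ne0$ and $cr^q\in(x^q,y^q)$ for all large powers $q$ of $p$, then $r\in(x,y)$.

\begin{dfn}
A two-dimensional normal local ring is \emph{mild} if it is regular, or a rational singularity containing $\mathbb Q$, or $F$-rational. An integral divisorial noetherian scheme $X$ satisfies \emph{condition $(C_n)$} if the following hold.
\begin{enumerate}
\item $\shO_X\in\syz^{n+1}X$.
\item For every $x$ with $\hgt x\le n$, either $\shO_{X,x}$ is regular, or $\hgt x=n=2$ and $\shO_{X,x}$ is mild.
\end{enumerate}
\end{dfn}

Such a scheme is normal by Serre's criterion.

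\section{Classifying subcategories of the category of reflexive sheaves}

Throughout this section, $n\ge1$ and $X$ is a scheme satisfying $(C_n)$. The case $n=2$ is that of reflexive sheaves. In \S\ref{ss:stalk} we pass between a subcategory and its stalks. In \S\ref{ss:withO} we classify the torsionfree classes containing $\shO_X$. The local result is proved in \S\ref{ss:local}, and in \S\ref{ss:main} we use it to show that there are no other nonzero classes.

\subsection{Stalks of twist-closed subcategories}\label{ss:stalk}
For a subcategory $\catF$ of $\coh X$, let $\catF_x$ consist of the $\shO_{X,x}$-modules isomorphic to $\shG_x$ for some $\shG\in\catF$.

\begin{lem}\label{lem:stalk}
Let $\catF$ be a twist-closed torsionfree class of $\syz^nX$.
\begin{enumerate}
\item $\catF_x$ is closed under extensions for every $x\in X$.
\item Let $\shK\in\syz^nX$. If $\shK_x$ is a direct summand of a module in $\catF_x$ for every $x$, then $\shK\in\catF$.
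\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $0\to\shG'_x\to E\to\shG''_x\to0$ be exact with $\shG',\shG''\in\catF$. Take an exact sequence $0\to\shK\to\shP\to\shG''\to0$ with $\shP$ a vector bundle. Since $\shP_x$ is free, the given extension is the pushout of the stalk of this sequence along some map $\shK_x\to\shG'_x$. Lift that map to $\shK\to\shG'\otimes\shL$ by Fact \ref{fct:lift}. The pushout is an extension $\shG$ of $\shG''$ by $\shG'\otimes\shL$. Thus $\shG\in\catF$, and $\shG_x\cong E$.

(2) By Fact \ref{fct:lift}, for each $x$ there is a morphism from $\shK$ to an object of $\catF$ whose stalk at $x$ is a split injection. It is then a split injection near $x$. Combining finitely many of these gives a locally split injection $\shK\to\shG$ with $\shG\in\catF$. The stalks of its cokernel are direct summands of the stalks of $\shG$, so the cokernel lies in $\syz^nX$. Therefore $\shK\in\catF$.
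\end{proof}

\subsection{Classifying torsionfree classes containing the structure sheaf}\label{ss:withO}
We say that $\shK$ is an \emph{$n$-th syzygy} of $\shC\in\coh X$ if there is an exact sequence
\begin{equation}\label{eq:syz}
0\to\shK\to\shP_{n-1}\to\cdots\to\shP_0\to\shC\to0
\end{equation}
in which the $\shP_i$ are vector bundles. Every coherent sheaf has an $n$-th syzygy.

\begin{lem}\label{lem:syz}
\begin{enumerate}
\item If $\shK$ is an $n$-th syzygy of $\shC$, then $\shK\in\syz^nX$ and $\Ass^n\shK=\Ass\shC\cap X^{>n}$.
\item Every $\shK\in\syz^nX$ is an $n$-th syzygy of some coherent sheaf.
\item For an exact sequence $0\to\shC'\to\shC\to\shC''\to0$ in $\coh X$, there is an exact sequence $0\to\shK'\to\shK\to\shK''\to0$ whose terms are $n$-th syzygies of $\shC'$, $\shC$ and $\shC''$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The depth lemma gives $\shK\in\syz^nX$. For $x\in X^{>n}$ we have $\depth\shO_{X,x}\ge n+1$, so \eqref{eq:syz} gives $H^n_x(\shK)\cong H^0_x(\shC)$.

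(2) If $n=2$, then $\shK$ is reflexive, and it suffices to dualize a presentation of $\shK^\vee$ by vector bundles.

Suppose that $n\ne2$. Then $\shK$ is locally free at the points of height at most $n$, since the local rings there are regular. Consider any sheaf $\shG$ that is locally free at these points and has depth at least $j$ on $X^{>n}$, where $1\le j\le n$. It is torsionfree, so the dual of a surjection from a vector bundle onto $\shG^\vee$ gives an injection of $\shG$ into a vector bundle. This injection splits on stalks wherever $\shG$ is locally free. Its cokernel is therefore locally free at the points of height at most $n$, and has depth at least $j-1$ on $X^{>n}$. Starting from $\shK$, we can repeat this step $n$ times.

(3) Take surjections $\shP'\to\shC'$ and $\shP''\to\shC$ from vector bundles. The split sequence $0\to\shP'\to\shP'\oplus\shP''\to\shP''\to0$ maps termwise onto the given one, and the kernels form a short exact sequence. Repeat this $n$ times.
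\end{proof}

\begin{prp}\label{prp:withO}
Let $\catF$ be a twist-closed torsionfree class of $\syz^nX$ containing $\shO_X$. Then $\catF=\syz^n_\Phi X$ with $\Phi=\Ass^n\catF$.
\end{prp}
\begin{proof}
By Lemma \ref{lem:stalk} (2), $\catF$ contains all vector bundles. By Schanuel's lemma, the stalks of two $n$-th syzygies of the same sheaf become isomorphic after adding free modules. So if one of the two lies in $\catF$, then so does the other, again by Lemma \ref{lem:stalk} (2). Put
\[
\catD:=\{\shC\in\coh X\mid\text{the $n$-th syzygies of $\shC$ lie in }\catF\}.
\]
This subcategory is twist-closed, and it is a torsionfree class of $\coh X$ by Lemma \ref{lem:syz} (1) and (3). Moreover $\Phi\subseteq\Ass\catD$ by Lemma \ref{lem:syz} (1) and (2).

We claim that $\Ass\catD$ also contains every point $x$ with $\hgt x\le n$. Let $J$ be the ideal of the Cohen--Macaulay ring $\shO_{X,x}$ generated by a system of parameters. Let $\shC$ be the image of $\shO_X\to i_*(\shO_{X,x}/J)$, where $i\colon\Spec\shO_{X,x}\to X$ is the natural morphism. Then $\Ass\shC=\{x\}$, and $\shC_x=\shO_{X,x}/J$ has projective dimension at most $n$. Choose a sequence \eqref{eq:syz} for $\shC$ and put $\shZ:=\shP_{n-1}/\shK$.

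For $y\ne x$ we have $\depth\shC_y\ge1$, and hence $\depth\shZ_y\ge\min(n,\hgt y)$. The stalk $\shK_x$ is free. By Fact \ref{fct:lift}, there is a morphism $\shK\to\shP$ to a vector bundle whose stalk at $x$ is an isomorphism. Let $\shQ$ be the cokernel of the injection $\shK\to\shP_{n-1}\oplus\shP$. It is an extension of $\shZ$ by $\shP$, and $\shQ_x$ is free. Hence $\shQ\in\syz^nX$, which implies $\shK\in\catF$. Thus $\shC\in\catD$, and the claim follows.

Now let $\shK\in\syz^n_\Phi X$, and write it as an $n$-th syzygy of a sheaf $\shC$. Every associated point of $\shC$ has height at most $n$ or lies in $\Phi$, by Lemma \ref{lem:syz} (1). So $\Ass\shC\subseteq\Ass\catD$. Fact \ref{fct:torf} gives $\shC\in\catD$, that is, $\shK\in\catF$. The inclusion $\catF\subseteq\syz^n_\Phi X$ holds by definition.
\end{proof}

\subsection{Self-extensions over surface singularities}\label{ss:local}
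In this subsection, $(R,\mm)$ is a two-dimensional normal local ring and $x,y$ is a system of parameters. The reflexive $R$-modules are the maximal Cohen--Macaulay ones. For such a module $N$, the \v Cech complex gives
\[
N=N_x\cap N_y\subseteq N_{xy},\qquad H^2_\mm(N)=N_{xy}/(N_x+N_y).
\]
The next lemma says that a cohomology class acting trivially on an extension-closed subcategory also acts trivially to all higher orders.

\begin{lem}\label{lem:higher}
Let $\catE\subseteq\cm R$ be an extension-closed subcategory. Suppose that $t\in R_{xy}$ satisfies $tN\subseteq N_x+N_y$ for every $N\in\catE$. Then for any $M\in\catE$ and $m\in M$, there are sequences $(a_k)_{k\ge0}$ in $M_x$ and $(b_k)_{k\ge0}$ in $M_y$ with $a_0=b_0=m$ and
\begin{equation}\label{eq:rec}
a_k=\sum_{i=0}^k\binom ki t^ib_{k-i}\qquad(k\ge0).
\end{equation}
\end{lem}
\begin{proof}
Put $\Lambda_k:=\mathbb Z[z_1,\dots,z_k]/(z_1^2,\dots,z_k^2)$ and $u_k:=\prod_{i=1}^k(1+tz_i)$, a unit of $R_{xy}\otimes\Lambda_k$. Define $R$-modules
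\[
M^{(k)}:=(M_x\otimes\Lambda_k)\cap u_k(M_y\otimes\Lambda_k)\subseteq M_{xy}\otimes\Lambda_k.
\]
Then $M^{(0)}=M$. Since localization commutes with finite intersections, we have
\begin{equation}\label{eq:loc}
(M^{(k)})_x=M_x\otimes\Lambda_k,\qquad (M^{(k)})_y=u_k(M_y\otimes\Lambda_k).
\end{equation}
Consequently, $M^{(k+1)}$ consists of the elements $A+z_{k+1}A'$ with $A,A'\in(M^{(k)})_x$ such that
\[
A=B,\qquad A'=B'+tB\qquad\text{for some }B,B'\in(M^{(k)})_y.
\]
We obtain an exact sequence
\begin{equation}\label{eq:self}
0\to M^{(k)}\xrightarrow{\,z_{k+1}\,}M^{(k+1)}\to M^{(k)},
\end{equation}
where the last map sends $A+z_{k+1}A'$ to $A$. If $M^{(k)}\in\catE$, the hypothesis on $t$ says that this map is surjective, and then $M^{(k+1)}\in\catE$. By induction, all $M^{(k)}$ lie in $\catE$ and all the sequences \eqref{eq:self} are conflations of $\cm R$.

It follows that multiplication by $z_1\cdots z_k$ induces an injection $H^2_\mm(M)\to H^2_\mm(M^{(k)})$. In view of \eqref{eq:loc}, this means that for $w\in M_{xy}$,
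\begin{equation}\label{eq:inj}
z_1\cdots z_k\,w\in M_x\otimes\Lambda_k+u_k(M_y\otimes\Lambda_k)
\quad\Longrightarrow\quad w\in M_x+M_y.
\end{equation}

Let $k\ge1$, and suppose that $a_j,b_j$ have been found for $j<k$. Let $e_j\in\Lambda_k$ be the $j$-th elementary symmetric polynomial. We have $e_ie_j=\binom{i+j}{i}e_{i+j}$ and $u_k=\sum_it^ie_i$. Therefore
\[
u_k\sum_{j<k}b_je_j=\sum_{j<k}a_je_j+we_k,
\qquad\text{where }w:=\sum_{i=1}^k\binom ki t^ib_{k-i}.
\]
Since $e_k=z_1\cdots z_k$, implication \eqref{eq:inj} gives $w=a_k-b_k$ for some $a_k\in M_x$ and $b_k\in M_y$. This is \eqref{eq:rec}.
\end{proof}

In characteristic zero, these sequences define a deformation of $M$ over $R[[z]]$. Its determinant detects the class of $t$.

\begin{lem}\label{lem:char0}
Suppose that $R$ is a rational singularity containing $\mathbb Q$. Let $0\ne M\in\cm R$ and $t\in R_{xy}$. If sequences as in Lemma \ref{lem:higher} exist for every $m\in M$, then $t\in R_x+R_y$.
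\end{lem}
\begin{proof}
Put $S:=R[[z]]$ and consider the $S$-module
\[
N:=M_x[[z]]\cap e^{tz}M_y[[z]]\subseteq M_{xy}[[z]].
\]
Equation \eqref{eq:rec} reads $\sum_ka_kz^k/k!=e^{tz}\sum_kb_kz^k/k!$. Hence taking the constant term gives a surjection $N\to M_x\cap M_y=M$. Its kernel is $zN$. Since $N$ is $z$-adically separated and $S$ is $z$-adically complete, $N$ is finitely generated over $S$ \cite[Theorem 8.4]{Mat}.

Let $U:=\Spec R\setminus\{\mm\}$ and $r:=\rk M>0$. The module $M=N/zN$ is locally free on $U$, and $z$ is a nonzerodivisor on $N$. So $N$ is free of rank $r$ at every point of $U\subseteq V(z)\subseteq\Spec S$.

Write $Z[\eps]:=Z\times\Spec\mathbb Z[\eps]/(\eps^2)$ for a scheme $Z$, and identify $S/(z^2)$ with $R[\eps]$. Truncation embeds $N/z^2N$ in $M_x[\eps]\cap(1+t\eps)M_y[\eps]$. The two modules are equal, since each contains $\eps M$ with quotient $M$. Thus the restriction of $N$ to $U[\eps]$ is $M[\eps]\otimes\shH$, where $\shH$ is the line bundle with transition function $1+t\eps$ on the cover by $D(x)$ and $D(y)$.

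Choose a proper birational morphism $Y\to\Spec R$ with $Y$ regular and $H^1(Y,\shO_Y)=0$. It is an isomorphism over $U$. The scheme $Y':=Y\times_RS$ is proper over the local ring $S$, so all its closed points lie on $V(z)=Y$. Since $Y$ is a connected regular Cartier divisor on $Y'$, the scheme $Y'$ is regular and connected.

Let $\shN$ be the pullback of $N$ to $Y'$. It is free of rank $r$ at the points of $U$. The sheaf $\shL:=(\bigwedge^r\shN)^{\vee\vee}$ is reflexive of rank one on a regular scheme, so it is a line bundle. By the previous description,
\[
\shL|_{U[\eps]}\cong(\det M|_U)[\eps]\otimes\shH^{\otimes r}.
\]
For any scheme $Z$, there is a decomposition $\Pic Z[\eps]=\Pic Z\oplus H^1(Z,\shO_Z)$, compatible with restriction to open subsets. The second component of $\shL|_{Y[\eps]}$ vanishes, and hence so does that of $\shL|_{U[\eps]}$. The latter is, up to sign, the class of $rt$ in $H^1(U,\shO_U)=R_{xy}/(R_x+R_y)$. Since $r$ is invertible in $R$, we get $t\in R_x+R_y$.
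\end{proof}

We can now prove the local result.

\begin{thm}\label{thm:local}
Let $(R,\mm)$ be a mild two-dimensional normal local ring, and $\catE\subseteq\cm R$ a nonzero extension-closed subcategory. There are $N\in\catE$ and a map $R\to N$ such that $H^2_\mm(R)\to H^2_\mm(N)$ is injective.
\end{thm}
\begin{proof}
If $R$ is regular, then every module in $\catE$ is free and the assertion is clear. Suppose that $R$ is not regular and that the assertion fails.

Consider the kernels of $H^2_\mm(R)\to H^2_\mm(N)$, for all maps $R\to N$ with $N\in\catE$. They are nonzero, and they form a family closed under finite intersections because $\catE$ is additive. As $H^2_\mm(R)$ is artinian, they all contain a common element $\xi\ne0$. Choose a system of parameters $x,y$ and $g\in R$ such that $\xi$ is the class of $t=g/(xy)$. Then $tN\subseteq N_x+N_y$ for all $N\in\catE$, so Lemma \ref{lem:higher} applies. Fix a nonzero $M\in\catE$.

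If $R$ is a rational singularity containing $\mathbb Q$, then Lemma \ref{lem:char0} gives $\xi=0$, a contradiction.

Suppose that $R$ is $F$-rational of characteristic $p$. Choose $m\in M$ and $\phi\colon M\to R$ with $c:=\phi(m)\ne0$. For a power $q$ of $p$, equation \eqref{eq:rec} with $k=q$ becomes $a_q=b_q+t^qm$. Applying $\phi$ gives $cg^q/(xy)^q\in R_x+R_y$. Since $x,y$ is a regular sequence, this means $cg^q\in(x^q,y^q)$. By $F$-rationality, $g\in(x,y)$. So $\xi=0$, again a contradiction.
\end{proof}

\subsection{Classifying torsionfree classes and Serre subcategories}\label{ss:main}
We return to the scheme $X$ and assemble the local maps into a single section.

\begin{prp}\label{prp:O}
Every nonzero twist-closed torsionfree class $\catF$ of $\syz^nX$ contains $\shO_X$.
\end{prp}
\begin{proof}
Consider morphisms $s\colon\shO_X\to\shG$ with $\shG\in\catF$. Call $s$ \emph{good} at a point $x$ of height $h\le n$ if $H^h_x(\shO_X)\to H^h_x(\shG)$ is injective. If $s$ is good at $x$, then so is $(s,s')\colon\shO_X\to\shG\oplus\shG'$ for any $s'$. We construct a morphism that is good at all points of height at most $n$.

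Let $\shI(s)$ be the image of $s^\vee\colon\shG^\vee\to\shO_X$. We have $\shI(s)_x=\shO_{X,x}$ exactly when $s_x$ is a split injection. Since $\shI(s,s')=\shI(s)+\shI(s')$ and $X$ is noetherian, we can choose $s$ such that $\shI(s)$ contains all the ideals $\shI(s')$.

Let $x$ be a regular point of height at most $n$. Any nonzero sheaf in $\catF$ has a nonzero free stalk at $x$. By Fact \ref{fct:lift}, some $s'$ is a split injection at $x$. Hence so is $s$, and $s$ is good at $x$.

This completes the construction unless $n=2$. In that case, the closed set defined by $\shI(s)$ has no point of height at most one, so it contains only finitely many points of height two. Let $x$ be one of them. By Lemma \ref{lem:stalk} (1), $\catF_x$ is a nonzero extension-closed subcategory of $\cm\shO_{X,x}$. Theorem \ref{thm:local} and Fact \ref{fct:lift} give a morphism that is good at $x$. Adjoining these finitely many morphisms to $s$, we may assume that $s\colon\shO_X\to\shG$ is good at every point of height at most $n$.

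Then $s$ is injective, since it is good at the generic point. Let $\shQ$ be its cokernel, and consider the exact sequences
\[
H^i_x(\shG)\to H^i_x(\shQ)\to H^{i+1}_x(\shO_X)\to H^{i+1}_x(\shG)
\qquad(i<\min(n,\hgt x)).
\]
The first term vanishes. The third vanishes unless $i+1=\hgt x\le n$, because $\shO_X\in\syz^{n+1}X$. In that remaining case, the last map is injective. Thus $\shQ\in\syz^nX$, and $0\to\shO_X\to\shG\to\shQ\to0$ is a conflation. Therefore $\shO_X\in\catF$.
\end{proof}

\begin{thm}\label{thm:torf}
Let $X$ satisfy $(C_n)$. Then $\catF\mapsto\Ass^n\catF$ and $\Phi\mapsto\syz^n_\Phi X$ are inverse bijections between the following sets:
\begin{itemize}
\item The nonzero twist-closed torsionfree classes of $\syz^nX$.
\item The subsets of $X^{>n}$.
\end{itemize}
\end{thm}
\begin{proof}
The class $\syz^n_\Phi X$ is nonzero because it contains $\shO_X$. For $x\in\Phi$, let $\shK$ be an $n$-th syzygy of the structure sheaf of the reduced closed subscheme $\overline{\{x\}}$. Then $\Ass^n\shK=\{x\}$ by Lemma \ref{lem:syz} (1). Hence $\Ass^n(\syz^n_\Phi X)=\Phi$. The other composite is the identity by Propositions \ref{prp:withO} and \ref{prp:O}.
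\end{proof}

For Serre subcategories, closure under twists is automatic when there is an ample line bundle. The argument for this follows \cite[Lemma 4.2]{Sai}.

\begin{thm}\label{thm:Serre}
Let $X$ satisfy $(C_n)$ and have an ample line bundle. The only Serre subcategories of $\syz^nX$ are $0$ and $\syz^nX$.
\end{thm}
\begin{proof}
Let $\catS$ be a nonzero Serre subcategory and $\shG\in\catS$. A globally generated line bundle $\shL$ fits into an exact sequence of vector bundles $0\to\shP\to\shO_X^a\to\shL\to0$. Tensoring this sequence and its dual with $\shG$ gives conflations with middle term $\shG^a$. So $\shG\otimes\shL$ and $\shG\otimes\shL^\vee$ lie in $\catS$. Every line bundle has the form $\shL_1\otimes\shL_2^\vee$ with $\shL_1$ and $\shL_2$ globally generated. Hence $\catS$ is twist-closed, and it contains all line bundles by Proposition \ref{prp:O}.

Any $\shK\in\syz^nX$ is a quotient of a direct sum of line bundles, and the kernel lies in $\syz^nX$ by the depth lemma. Thus $\shK\in\catS$.
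\end{proof}

\section{Classifying subcategories of maximal Cohen--Macaulay modules in dimension two}

In this section, $R$ is a Cohen--Macaulay Nagata ring with $\dim R\le2$. It need not be local or reduced. The category $\cm R$ consists of the $M\in\catmod R$ with $\depth M_\pp\ge\hgt\pp$ for all primes $\pp$. Let $Q=\prod_{\pp\in\Min R}R_\pp$ be the total ring of fractions. We show that membership of $M$ in a torsionfree class or a torsion class of $\cm R$ depends only on $M\otimes_RQ$.

Let $\catP$ be the category of finitely generated modules all of whose associated primes have height one. It is closed under submodules and extensions. The depth lemma gives the following criterion for a submodule $N$ of $M\in\cm R$:
\begin{equation}\label{eq:crit}
N\in\cm R\iff M/N\text{ has no associated prime of height two}.
\end{equation}

For a prime $\pp$ of height one, let $D(\pp)$ be the normalization of $R/\pp$. It is a Dedekind domain or a field, and it is finite over $R$. This finiteness is our only use of the Nagata condition. We call an $R$-module \emph{normal} if it is a nonzero finitely generated projective $D(\pp)$-module for some such $\pp$. Normal modules lie in $\catP$.

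\begin{lem}\label{lem:split}
For every $T\in\catP$, there is $r\ge1$ such that $T^r$ has a finite filtration with normal factors.
\end{lem}
\begin{proof}
The modules with this property are closed under extensions. If $\pp\in\Ass T$, then $(0:_T\pp)$ is a nonzero torsionfree $R/\pp$-module. The quotient $T/(0:_T\pp)$ embeds in a power of $T$, so it lies in $\catP$. By noetherian induction, we may therefore assume that $T$ is a torsionfree module over $A:=R/\pp$.

Let $K$ be the fraction field of $A$, and write $D(\pp)=A[v_1,\dots,v_l]\subseteq K$. Choose a monic polynomial $f\in A[Z]$ vanishing at every $v_i$. Adjoining roots one at a time, we obtain an $A$-algebra $A'$, free of some rank $r\ge1$, over which $f=\prod_j(Z-\lambda_j)$. The $A'$-module $T':=T\otimes_AA'$ is isomorphic to $T^r$ over $A$.

Intersect $T'$ with a composition series of $T'\otimes_AK$ over the artinian ring $A'\otimes_AK$. Each factor of the resulting filtration is a nonzero finitely generated torsionfree module over $A'/\qq$, for some prime $\qq$ with $\qq\cap A=0$. In the fraction field of $A'/\qq$, which contains $K$, each $v_i$ is a root of $f$ and so equals some $\lambda_j$. Hence $D(\pp)\subseteq A'/\qq$. Each factor is therefore finitely generated and torsionfree over $D(\pp)$, and thus projective.
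\end{proof}

A normal module can be reached from any module of suitable support, both as a quotient and as a cokernel.

\begin{lem}\label{lem:normal}
Let $P$ be a finitely generated projective $D(\pp)$-module, and let $M\in\cm R$ with $\pp\in\Supp M$. There are exact sequences
\[
0\to M'\to M^a\to P\to0,\qquad 0\to M^b\to M''\to P\to0
\]
with $M',M''\in\cm R$.
\end{lem}
\begin{proof}
Put $D:=D(\pp)$. Every nonzero finitely generated torsionfree $D$-module is a projective generator. So $P$ is a direct summand of a power of any such module.

Apply this first to the quotient of $M\otimes_RD$ by its torsion submodule. Since $D$ is finite over $R$, this module is a quotient of a power of $M$. We get a surjection $M^a\to P$, and its kernel lies in $\cm R$ by \eqref{eq:crit}.

Next choose a nonzerodivisor $x\in\pp$ of $R$, and put $\overline M:=M/xM$. Then $\overline M\in\catP$ by \eqref{eq:crit}, and $\pp\in\Ass\overline M$. The module $N:=\Hom_R(D,\overline M)$ has $\Ass_RN=\{\pp\}$, so it is a nonzero torsionfree $D$-module. A presentation of $D$ over $R$ exhibits $N$ as the kernel of a map between powers of $\overline M$. Since $P$ is a direct summand of a power of $N$, we obtain an embedding $P\subseteq\overline M^{\,b}$ with cokernel in $\catP$. Let $M''\subseteq M^b$ be the preimage of $P$. It lies in $\cm R$ by \eqref{eq:crit}, and it is an extension of $P$ by $xM^b\cong M^b$.
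\end{proof}

\begin{prp}\label{prp:generic}
Let $\catF$ be a torsionfree class or a torsion class of $\cm R$. If $M,N\in\cm R$ and $M\otimes_RQ\cong N\otimes_RQ$, then $M\in\catF$ if and only if $N\in\catF$.
\end{prp}
\begin{proof}
Each of $M$ and $N$ embeds in the other with cokernel in $\catP$, by clearing denominators and using \eqref{eq:crit}. So it suffices to prove the following for $N\subseteq M$ in $\cm R$ with $M/N\in\catP$:
\begin{itemize}
\item If $\catF$ is a torsionfree class and $M\in\catF$, then $N\in\catF$.
\item If $\catF$ is a torsion class and $N\in\catF$, then $M\in\catF$.
\end{itemize}
By Lemma \ref{lem:split}, there is a chain $M^r=M_0\supseteq\cdots\supseteq M_l=N^r$ with normal factors. Its terms lie in $\cm R$ by \eqref{eq:crit}. As $\catF$ is closed under direct sums and summands, we may assume that $P:=M/N$ is normal. The modules $M$ and $N$ have the same associated primes, hence the same support, and it contains $\Supp P$.

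Suppose that $\catF$ is a torsionfree class and $M\in\catF$. Take $0\to M^b\to M''\to P\to0$ as in Lemma \ref{lem:normal}. The fiber product $H:=M\times_PM''$ lies in two conflations
\[
0\to M^b\to H\to M\to0,\qquad 0\to N\to H\to M''\to0.
\]
The first gives $H\in\catF$, and then the second gives $N\in\catF$.

Suppose that $\catF$ is a torsion class and $N\in\catF$. Take $0\to N'\to N^a\to P\to0$ as in Lemma \ref{lem:normal}. The fiber product $H:=M\times_PN^a$ lies in two conflations
\[
0\to N\to H\to N^a\to0,\qquad 0\to N'\to H\to M\to0.
\]
The first gives $H\in\catF$, and then the second gives $M\in\catF$.
\end{proof}

\begin{thm}\label{thm:cm}
Let $R$ be a Cohen--Macaulay Nagata ring with $\dim R\le2$. The following are equivalent for a subcategory $\catF$ of $\cm R$.
\begin{enumerate}[label={\upshape(\roman*)}]
\item $\catF$ is a torsionfree class of $\cm R$.
\item $\catF$ is a torsion class of $\cm R$.
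\item $\catF$ is a Serre subcategory of $\cm R$.
\item $\catF=\{M\in\cm R\mid\Ass M\subseteq\Phi\}$ for a subset $\Phi\subseteq\Min R$.
\end{enumerate}
The subset $\Phi$ in {\upshape(iv)} is unique.
\end{thm}
\begin{proof}
Exactness of localization gives (iv)$\Rightarrow$(iii), and (iii) implies (i) and (ii).

Call $M\in\cm R$ a \emph{lattice} for $V\in\catmod Q$ if $M\otimes_RQ\cong V$. Every simple $Q$-module is isomorphic to an ideal $J$ of $Q$, and $J\cap R$ is a lattice for it by \eqref{eq:crit}. This proves the uniqueness of $\Phi$.

Let $0\to V'\to V\to V''\to0$ be exact in $\catmod Q$, and let $M'$ and $M''$ be lattices for $V'$ and $V''$. A unit multiple of the extension class comes from $\Ext^1_R(M'',M')$. So there is a conflation $0\to M'\to M\to M''\to0$ in which $M$ is a lattice for $V$. By induction on length, every object of $\catmod Q$ has a lattice.

Assume (i) or (ii), and let $\catF_Q\subseteq\catmod Q$ consist of the modules having a lattice in $\catF$. By Proposition \ref{prp:generic}, a module $M\in\cm R$ lies in $\catF$ exactly when $M\otimes_RQ\in\catF_Q$. The conflations just constructed show that $\catF_Q$ is a torsionfree class or a torsion class of $\catmod Q$. Since $Q$ is commutative artinian, every composition factor of a $Q$-module is both a submodule and a quotient of it. Hence $\catF_Q$ consists of the modules whose composition factors lie in a fixed set of simple modules. This is (iv).
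\end{proof}

\section{Examples}

\subsection{The cases of varieties and commutative rings}
We verify our hypothesis in the main cases of interest.

\begin{cor}\label{cor:var}
Let $X$ be a quasi-projective variety over a field, with rational singularities in characteristic zero or $F$-rational in positive characteristic. Then the nonzero twist-closed torsionfree classes of $\refl X$ correspond bijectively to the subsets of $X^{>2}$, and $\refl X$ has no nontrivial Serre subcategory.
\end{cor}
\begin{proof}
In characteristic zero, $X$ is normal and Cohen--Macaulay \cite[Theorem 5.10]{KM}. Localizing a resolution of $X$ shows that its two-dimensional local rings are rational singularities. In positive characteristic, $X$ is normal and Cohen--Macaulay, and all its local rings are $F$-rational \cite[Theorem 4.2]{HH}. So $X$ satisfies $(C_2)$, and Theorems \ref{thm:torf} and \ref{thm:Serre} apply.
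\end{proof}

For example, the corollary covers all quasi-projective complex varieties with log terminal singularities \cite[Theorem 5.22]{KM}. Over a ring, the condition on twists disappears.

\begin{cor}
Let $R$ be a domain such that $\Spec R$ satisfies $(C_2)$. The nonzero torsionfree classes of the category of reflexive $R$-modules are exactly the subcategories
\[
\{M\text{ reflexive}\mid\depth M_\pp\ge3\text{ for all }\pp\in\Psi\},
\]
where $\Psi$ is a uniquely determined set of primes of height at least three. Each of them contains $R$.
\end{cor}
\begin{proof}
For an invertible module $L$, the module $M\otimes_RL$ is a direct summand of a power of $M$. So every torsionfree class is twist-closed. Apply Theorem \ref{thm:torf}, with $\Phi$ the complement of $\Psi$ among the primes of height at least three.
\end{proof}

\subsection{The role of the assumptions}
We close with three examples that explain the form of the results.

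\begin{ex}
On $\mathbb P^2$ over a field, the reflexive sheaves having no subsheaf of positive degree form a nonzero torsionfree class of $\refl\mathbb P^2$. It contains $\shO$ but not $\shO(1)$. So closure under twists cannot be omitted from Theorem \ref{thm:torf}.
\end{ex}

\begin{ex}
Let $R=\mathbb C[[x,y,z]]/(xy-z^2)$ and $M=(x,z)$. Since $R$ is Gorenstein, every conflation $0\to R\to M^a\to C\to0$ of $\cm R$ splits. As $M$ is indecomposable and not free, there is no such conflation. Thus self-extensions, rather than direct sums alone, are needed in Theorem \ref{thm:local}.
\end{ex}

\begin{ex}\label{ex:node}
Let $R=\mathbb C[[x,y,u,v]]/(xy-uv)$, a three-dimensional rational singularity. Its indecomposable maximal Cohen--Macaulay modules are $R$, $I=(x,u)$ and $J=(x,v)$ \cite[Chapter 12]{Yos}. The divisor class group is $\mathbb Z$, with $c_1(I)=1$ and $c_1(J)=-1$. The function $\rk-c_1$ is additive on conflations, and it takes the values $1$, $0$ and $2$ on $R$, $I$ and $J$. Its zero set, the category $\add I$ of direct sums of copies of $I$, is therefore a nontrivial Serre subcategory of $\cm R=\syz^3(\Spec R)$. Hence Theorem \ref{thm:cm} fails in dimension three. It also follows that Theorems \ref{thm:torf} and \ref{thm:Serre} fail for $n=3$ if rational singularities are allowed in codimension three.
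\end{ex}

\begin{thebibliography}{KTT}

\bibitem[Bre]{Bre} H. Brenner, \emph{Tight closure and projective bundles}, J. Algebra \textbf{265} (2003), 45--78.

\bibitem[BH]{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings}, revised edition, Cambridge University Press, 1998.

\bibitem[Dan]{Dan} V. I. Danilov, \emph{Rings with a discrete group of divisor classes}, Mat. Sb. \textbf{83} (1970), 372--389.

\bibitem[DT]{DT} H. Dao and R. Takahashi, \emph{Classification of resolving subcategories and grade consistent functions}, Int. Math. Res. Not. IMRN (2015), no.~1, 119--149.

\bibitem[Gab]{Gab} P. Gabriel, \emph{Des cat\'egories ab\'eliennes}, Bull. Soc. Math. France \textbf{90} (1962), 323--448.

\bibitem[HH]{HH} M. Hochster and C. Huneke, \emph{$F$-regularity, test elements, and smooth base change}, Trans. Amer. Math. Soc. \textbf{346} (1994), 1--62.

\bibitem[KS1]{KS1} T. Kobayashi and S. Saito, \emph{When are KE-closed subcategories torsion-free classes?}, Math. Z. \textbf{307} (2024).

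\bibitem[KS2]{KS2} T. Kobayashi and S. Saito, \emph{Classifying KE-closed subcategories over a commutative noetherian ring}, preprint, 2025.

\bibitem[KM]{KM} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[KTT]{KTT} S. Kosaka, R. Takahashi and G. Tanigawa, \emph{Torsion pairs in subcategories of modules over a commutative ring}, arXiv:2608.14255.

\bibitem[Lip]{Lip} J. Lipman, \emph{Rational singularities, with applications to algebraic surfaces and unique factorization}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{36} (1969), 195--279.

\bibitem[Mat]{Mat} H. Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem[Sai1]{Sai} S. Saito, \emph{Classifying torsionfree classes of the category of coherent sheaves and their Serre subcategories}, arXiv:2304.06918.

\bibitem[Sai2]{Sai2} S. Saito, \emph{Atom spectra of symmetric monoidal abelian categories and classification of subcategories}, arXiv:2604.25511.

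\bibitem[SW]{SW} D. Stanley and B. Wang, \emph{Classifying subcategories of finitely generated modules over a Noetherian ring}, J. Pure Appl. Algebra \textbf{215} (2011), 2684--2693.

\bibitem[Tak1]{Tak} R. Takahashi, \emph{Classifying subcategories of modules over a commutative noetherian ring}, J. Lond. Math. Soc. (2) \textbf{78} (2008), 767--782.

\bibitem[Tak2]{Tak2} R. Takahashi, \emph{Classification of dominant resolving subcategories by moderate functions}, Illinois J. Math. \textbf{65} (2021), 597--618.

\bibitem[Yos]{Yos} Y. Yoshino, \emph{Cohen--Macaulay modules over Cohen--Macaulay rings}, Cambridge University Press, 1990.

\end{thebibliography}

\end{document}
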